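# Global well-posedness in $L^2$ for the cubic Gross–Pitaevskii equation with spatial white noise on $\mathbb R^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the renormalized cubic Gross–Pitaevskii equation with a white noise potential on $\mathbb R^2$ is almost surely globally well-posed in the scaling-critical space $L^2$. This holds for all data in the defocusing case, and below the deterministic ground state mass in the focusing case. Global well-posedness was previously known in the energy space, and local well-posedness above half a derivative. The main step is an operator norm comparison of the noisy and noiseless propagators, which gives Strichartz estimates with no loss of derivatives.

## 1. Introduction

### 1.1. Setting

Let $H=-\Delta+|x|^2$ on $L^2=L^2(\mathbb R^2)$; this is the opposite sign to [M1]. Write $\mathcal W^s=D(H^{s/2})$, and let $\xi$ be a real white noise. Fix a smooth $\chi$ supported in $[-1,1]$, with $0\le\chi\le1$ and $\chi=1$ on $[0,\frac12]$. For $N\in\mathbb N$ put $\Lambda=2N+2$ and
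$$\xi_N=\chi(H/\Lambda)\xi,\qquad Y_N=H^{-1}\xi_N,\qquad c_N=\mathbb E|\nabla Y_N|^2,\qquad A_N=H-\xi_N+c_N .$$
Both $\xi_N$ and $c_N$ are real Schwartz functions. Under the substitution $u=e^{Y_N}v$, the regularized equation of Mackowiak [M1] becomes
$$i\partial_tu-A_Nu+\lambda|u|^2u=0,\qquad u(0)=u_0. \tag{1}$$

By [M1, §3.1 and Theorem 1.2 with $\lambda=0$], almost surely $Y_N\to Y=H^{-1}\xi$ in $L^\infty$, and $e^{-Y_N}e^{-itA_N}e^{Y_N}v_0$ converges in $L^2$, locally uniformly in $t$, for every $v_0\in\mathcal W^2$. Since $e^Y\mathcal W^2$ is dense, there is a self-adjoint operator $A=A_\infty$ such that
$$e^{-itA_N}f\to e^{-itA}f\quad\text{in }L^2,\text{ locally uniformly in }t,\text{ for all }f\in L^2. \tag{2}$$
The renormalized equation is (1) with $N=\infty$.

A *solution* on an interval $I\ni0$ is a function $u\in L^4_{\rm loc}(I;L^4)$ satisfying
$$u(t)=e^{-itA_N}u_0+i\lambda\int_0^te^{-i(t-s)A_N}(|u|^2u)(s)\,ds .$$
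Theorem 1 gives a meaning to the integral. A pair $(q,r)$ is *admissible* if $2<q\le\infty$ and $1/q+1/r=1/2$. We write $\mathcal D^s=D(|A|^{s/2})$, so $\mathcal D^1$ is the energy space.

### 1.2. Previous results

In [M1], global existence, uniqueness and convergence of the approximations are proved for $u_0\in e^Y\mathcal W^2$. For $\lambda>0$ this requires a noise-dependent smallness condition, which implies $\lambda\|u_0\|_2^2<4$.

The strongest subsequent results known to us are those of Mackowiak [M2], which also covers other powers and other rough potentials. For the present equation it gives:

- $L^q_tL^r_x$ Strichartz estimates with a loss of $1/q+\varepsilon$ derivatives;
- local well-posedness in $\mathcal W^s$ for $\frac12<s<1$;
- global well-posedness in $\mathcal D^1$, with small data if $\lambda>0$.

For the equation without confinement see [DW, Z, MZ1, DLTV, MZ2]. The Strichartz estimates known there also lose derivatives.

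### 1.3. New results

**Theorem 1.** Almost surely, for every $\alpha\in(0,\frac12)$ there is $K<\infty$ such that
$$\|e^{-itA_N}-e^{-itH}\|_{L^2\to L^2}\le K|t|^\alpha\qquad(|t|\le1,\ N\le\infty). \tag{3}$$
Moreover, for every admissible $(q,r)$ there is $C=C(\omega,q)$ such that
$$\|e^{-itA_N}f\|_{L^q([-1,1];L^r)}\le C\|f\|_2\qquad(N\le\infty).$$

Let $Q$ be the positive radial ground state of $\Delta Q-Q+Q^3=0$, so $\|Q\|_2^2\approx11.7$. Put $m_*=\infty$ if $\lambda\le0$, and $m_*=\|Q\|_2^2/\lambda$ if $\lambda>0$.

**Theorem 2.** Almost surely, the following hold for all $\lambda\in\mathbb R$, all $m<m_*$, and all $u_0\in L^2$ with $\|u_0\|_2^2\le m$.

**(a) Global existence.** For every $N\le\infty$, (1) has a unique global solution. It belongs to $C(\mathbb R;L^2)$, conserves mass, and satisfies
$$\|u\|^4_{L^4([-T,T]\times\mathbb R^2)}\le C(\omega,\lambda,m)(1+T).$$

**(b) Dependence on the data.** For every $T$ and every admissible $(q,r)$, the map $u_0\mapsto u$ is Lipschitz from $\{\|u_0\|_2^2\le m\}$ to $L^q([-T,T];L^r)$, uniformly in $N$.

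**(c) Approximation.** If $u_0^N\to u_0$ in $L^2$, the solutions of (1) with data $u_0^N$ converge to the renormalized solution in $C([-T,T];L^2)\cap L^4([-T,T]\times\mathbb R^2)$, for every $T$.

**(d) Regularity.** Let $N=\infty$. If $u_0\in\mathcal D^s$ with $0<s<2$, then $u\in C(\mathbb R;\mathcal D^s)$. If $u_0\in\mathcal D^2$, then $u\in L^\infty_{\rm loc}(\mathbb R;\mathcal D^2)$. If $u_0\in\mathcal D^1$, the energy $\frac12\langle Au,u\rangle-\frac\lambda4\|u\|_4^4$ is conserved.

**(e) Optimality of $m_*$ for the bound in (a).** If $\lambda>0$ and $N=\infty$, then for every $T>0$,
$$\sup\{\|u\|_{L^4([0,T]\times\mathbb R^2)}:\ \|u(0)\|_2^2<m_*\}=\infty .$$

Taking $u_0^N=e^{Y_N}v_0$ in (c) shows that these solutions extend those of [M1]. We do not claim finite-time blow-up at or above $m_*$.

### 1.4. Method

We bound the first two Dyson terms in operator norm (§§3–4) and deduce (3) by a dyadic argument (§5). This makes the noise a small perturbation in the critical norm on short time intervals, uniformly over all frequencies. Dodson's theorems then apply (§6).

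Using the noncommutative Khintchine inequality on Dyson terms is an idea of Black, Drogin and Hernández [BDH]. That inequality loses a logarithm of the frequency, which is too much at critical regularity. We remove the logarithm by combining the inequality of Bandeira, Boedihardjo and van Handel [BBH] with the $L^3$ decay of Hermite eigenfunctions.

The dyadic argument is a form of the rough path estimates of Davie and Gubinelli [Da, G]; see [CLO] for controlled paths in dispersive equations. The passage from (3) to Strichartz estimates follows the idea of the embedding $V^p\subset U^q$ [HHK]. For noise that is white in time, Fan and Xu [FX] combined Dodson's bounds with stability theory.

## 2. Quoted results

Unlabelled norms are operator norms or Hilbert space norms. Let $\Pi_n$ be the projection onto $\ker(H-2n-2)$. It has rank $n+1$, and we set $\Pi_n=0$ for $n<0$.

**Hermite bounds.** By Koch and Tataru [KT],
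$$\|\Pi_n\|_{L^2\to L^\infty}\lesssim1,\qquad \|\Pi_n\|_{L^2\to L^3}\lesssim(n+1)^{-1/12}. \tag{4}$$
In particular $\Pi_n(x,x)\lesssim1$, so for deterministic $f$,
$$\mathbb E\|\Pi_n(\xi f)\|^2=\int\Pi_n(x,x)|f(x)|^2dx\lesssim\|f\|^2. \tag{5}$$
The one-dimensional Hermite functions satisfy $|\psi_k(y)|\lesssim(k+1)^{-1/4}$ for $y^2\le(k+1)/2$ [Th, §1.5]. The group $e^{-itH}$ satisfies the admissible Strichartz estimates on bounded time intervals [Ca, §9.2].

**Functional calculus** [DS, Chapter 8, with $h=1/R$]. For real $f\in C_c^\infty(\mathbb R)$ and $R\ge1$, the kernel of $f(H/R)$ is
$$\frac1{(2\pi)^2}\int g_R\Big(\frac{y+y'}{2\sqrt R},\frac k{\sqrt R}\Big)e^{ik\cdot(y-y')}dk,\qquad g_R(x,k)=f(|x|^2+|k|^2)+O(R^{-1}). \tag{6}$$
Here $g_R$ is real, and the error is $O(R^{-1})$ in every Schwartz seminorm.

**Gaussian matrices.** Let $Z=\sum g_iZ_i$, where the $g_i$ are independent real standard Gaussians and the $Z_i$ are complex matrices with at most $d$ rows and columns. Put
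$$\sigma(Z)^2=\max(\|\mathbb EZ^*Z\|,\|\mathbb EZZ^*\|),\qquad v(Z)=\sup_{\sum|z_i|^2\le1}\Big\|\sum z_iZ_i\Big\|_{\rm HS},$$
and $[Z]_\nu=(\mathbb E\|Z\|^\nu)^{1/\nu}$. If $\nu\ge2$ and $\log d\lesssim\nu$, then
$$[Z]_\nu\lesssim\sqrt\nu\,\sigma(Z),\qquad [Z]_\nu\lesssim\sigma(Z)+\nu^{3/2}v(Z). \tag{7}$$
The first bound is the noncommutative Khintchine inequality. The second follows from [BBH, Corollary 2.2 and Lemma 2.5] by integrating the tail.

**Dodson's theorems** [D1, D2]. For $m<m_*$ there is $R(m)<\infty$ such that every solution of $i\partial_sw+\Delta w+\lambda|w|^2w=0$ with mass at most $m$ is global and satisfies $\|w\|_{L^4(\mathbb R\times\mathbb R^2)}\le R(m)$.

The lens transform [T]
$$z(t,x)=\frac{e^{-\frac i2|x|^2\tan2t}}{\cos2t}\,w\Big(\frac{\tan2t}2,\frac x{\cos2t}\Big),\qquad|t|<\frac\pi4, \tag{8}$$
gives a solution of $i\partial_tz-Hz+\lambda|z|^2z=0$ with the same data. It preserves the spacetime $L^4$ norm on corresponding intervals.

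## 3. Random matrix estimates

### 3.1. Removing the logarithm of the frequency

For integers $n\ge0$ and $L\ge3$, set
$$P=\sum_{|l-n|\le2L}\Pi_l,\qquad G=P\xi P,\qquad \nu=\nu_n=4\log(n+L).$$
Then $\log\operatorname{rank}P\lesssim\nu$.

**Lemma 3.** Let $\mathcal T$ be a deterministic linear map from operators on $\operatorname{ran}P$ to operators on, or vectors in, $\operatorname{ran}P$. Suppose $\|\mathcal TB\|\le\kappa\|B\|$ and $\|\mathcal TB\|_{\rm HS}\le\kappa\|B\|_{\rm HS}$ for all $B$. Then, uniformly in $n$,
$$[\mathcal TG]_\nu\lesssim(\log L)^{1/2}\sigma(\mathcal TG)+\kappa L^{-4}.$$

*Proof.* If $n<L^{100}$, use the first bound in (7). Assume from now on that $n\ge L^{100}$.

For real $V\in L^2$,
$$\|PVP\|_{\rm HS}^2=\iint P(x,y)^2V(x)V(y)\,dx\,dy .$$
Diagonalize this positive finite-rank kernel as $P(x,y)^2=\sum_i\mu_ie_i(x)e_i(y)$, with $e_i$ real and orthonormal. Then
$$G=\sum_ig_iG_i,\qquad g_i=\langle\xi,e_i\rangle,\qquad G_i=Pe_iP,\qquad\operatorname{tr}(G_iG_j)=\mu_i\delta_{ij}.$$
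Split $G=G'+G''$, where $G'$ contains the indices with $\mu_i>n^{-1/8}$. For the second part,
$$v(\mathcal TG'')\le\kappa n^{-1/16},\qquad\sigma(\mathcal TG'')\le\sigma(\mathcal TG).$$
For the first part,
$$\mathbb E(G')^2\le n^{1/8}\sum_i\mu_i\,Pe_iPe_iP=n^{1/8}P\mathcal KP,$$
where $\mathcal K$ has kernel $P(x,y)^3$. By Schur's test and (4),
$$\|\mathcal K\|\le\sup_x\Big(\sum_{|l-n|\le2L}\|\Pi_l(x,\cdot)\|_3\Big)^3\lesssim L^3n^{-1/4}.$$
Thus $\sigma(G')\lesssim L^{3/2}n^{-1/16}$.

Apply the first bound of (7) to $G'$ and the second to $\mathcal TG''$. This gives
$$[\mathcal TG]_\nu\le\kappa[G']_\nu+[\mathcal TG'']_\nu\lesssim\sigma(\mathcal TG)+\kappa(\nu L)^{3/2}n^{-1/16}.$$
Since $L\le n^{1/100}$, the last term is $\lesssim\kappa n^{-1/25}\le\kappa L^{-4}$. ∎

We will also use the implication
$$[Z_n]_{\nu_n}\le s\ \text{ for all }n\quad\Longrightarrow\quad\mathbb E\sup_n\|Z_n\|\lesssim s. \tag{9}$$
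It holds because Markov's inequality gives $\mathbb P(\sup_n\|Z_n\|>esy)\le y^{-4}\sum_n(n+L)^{-4}$ for $y\ge1$.

### 3.2. Time-Fourier modes of the noise

For an integer $M$ and a distribution $V$, write $V^M=\Pi_{\le M}V\Pi_{\le M}$. Let
$$W=\xi^M,\qquad W_k=\sum_n\Pi_{n+k}W\Pi_n .$$
Define $W'$ and $W'_k$ in the same way from an independent copy $\xi'$ of $\xi$. All constants below are independent of $M$.

**Lemma 4.** Let $L\ge3$, let $(a_k)$ be supported in $[-L,L]$, and let $|j|\le L$. Then
$$\mathbb E\Big\|\sum_ka_kW_k\Big\|\lesssim(\log L)^{1/2}\|a\|_{\ell^2}, \tag{10}$$
$$\mathbb E\Big\|\sum_ka_kW_{j-k}W'_k\Big\|\lesssim(\log L)\|a\|_{\ell^2}. \tag{11}$$

*Proof.* Normalize $\|a\|_{\ell^2}=1$.

*Proof of (10).* For $n\in L\mathbb N$ let
$$Z_n=\sum_ka_k\sum_{n\le l<n+L}\Pi_{l+k}W\Pi_l .$$
Within each residue class of $n$ modulo $3L$, these operators have orthogonal initial spaces and orthogonal ranges. Hence $\|\sum a_kW_k\|\le3\sup_n\|Z_n\|$. By (5) and orthogonality,
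$$\mathbb E\|Z_nf\|^2\lesssim\sum_{l'}\sum_l|a_{l'-l}|^2\|\Pi_lf\|^2\le\|f\|^2,$$
and likewise for $Z_n^*$. So $\sigma(Z_n)\lesssim1$. Lemma 3 applies with $\kappa=\|a\|_{\ell^1}\lesssim L^{1/2}$, and (9) gives (10).

*Proof of (11).* The operator maps $\operatorname{ran}\Pi_n$ into $\operatorname{ran}\Pi_{n+j}$. Its norm is therefore at most $\sup_n\|Z_n\|$, where now
$$Z_n=\Pi_{n+j}\,\xi\,\Phi,\qquad\Phi=B\xi'\Pi_n,\qquad B=\sum_{k:\,n+k\le M}a_k\Pi_{n+k}.$$
By (5), $\sigma(\Phi)\lesssim1$. Lemma 3 with $\kappa=1$ gives $[\Phi]_\nu\lesssim(\log L)^{1/2}$.

Next put $b_x=B^*P(x,\cdot)$ and $\rho(x)=\|\Phi^*P(x,\cdot)\|=\|\Pi_n(\xi'b_x)\|$. We have
$$\|b_x\|^2\le\sum_k|a_k|^2\Pi_{n+k}(x,x)\lesssim1,\qquad\int\|b_x\|^2dx\le n+L+1 .$$
Lemma 3 with $\kappa=\|b_x\|$, together with (5), gives $[\rho(x)]_\nu\lesssim(\log L)^{1/2}\|b_x\|$. Integrating the $\nu$-th power in $x$,
$$\big(\mathbb E\|\rho\|_{L^\nu}^\nu\big)^{1/\nu}\lesssim(\log L)^{1/2}(n+L+1)^{1/\nu}\lesssim(\log L)^{1/2}.$$

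Now condition on $\xi'$. By (5), $\mathbb E_\xi\|Z_nf\|^2\lesssim\|\Phi\|^2\|f\|^2$. By (4), the projections $\Pi_l$ are uniformly bounded from $L^2$ to every $L^r$ with $r\ge2$. Hölder's inequality therefore gives
$$\mathbb E_\xi\|Z_n^*f\|^2=\int\rho^2|\Pi_{n+j}f|^2\lesssim\|\rho\|_{L^\nu}^2\|f\|^2 .$$
Lemma 3 with $\kappa=\|\Phi\|$ yields
$$(\mathbb E_\xi\|Z_n\|^\nu)^{1/\nu}\lesssim(\log L)^{1/2}\big(\|\Phi\|+\|\rho\|_{L^\nu}\big).$$
Thus $[Z_n]_\nu\lesssim\log L$, and (9) gives (11). ∎

A dyadic decomposition in (10) gives, for any sequence $a$ and any $\varepsilon>0$,
$$\mathbb E\Big\|\sum_ka_kW_k\Big\|\lesssim_\varepsilon\|\langle k\rangle^\varepsilon a\|_{\ell^2}. \tag{12}$$

### 3.3. The first two Dyson terms

For bounded operators $V,V'$ define $\theta_sV=e^{isH}Ve^{-isH}$ and the strong integrals
$$X_t(V)=\int_0^t\theta_sV\,ds,\qquad\mathbb X_t(V,V')=\int_0^t\!\!\int_0^s(\theta_sV)(\theta_rV')\,dr\,ds .$$

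**Proposition 5.** For $0<t\le1$ and $0<\varepsilon<\frac12$,
$$\mathbb E\sup_N\|X_t(\xi_N)\|\lesssim_\varepsilon t^{1/2-\varepsilon},\qquad\mathbb E\sup_N\big\|\mathbb X_t(\xi_N,\xi_N)-\mathbb E\mathbb X_t(\xi_N,\xi_N)\big\|\lesssim t^{2/3}.$$

*Proof.* **Step 1: bounds for $W$ and $W'$.** We have $\theta_sW_k=e^{2iks}W_k$. Put $\varphi_t(k)=\int_0^te^{2iks}ds$, so that $|\varphi_t(k)|\le\min(t,|k|^{-1})$. By (12),
$$\mathbb E\|X_t(W)\|\lesssim t^{1/2-\varepsilon}. \tag{13}$$

Choose a power of two $L_0\in[t^{-3/2},2t^{-3/2})$, and let $W'_{\rm lo}=\sum_{|k|\le L_0}W'_k$. Then
$$\mathbb X_t(W,W'_{\rm lo})=\int_0^t\theta_r\big(X_{t-r}(W)W'_{\rm lo}\big)\,dr .$$
By independence, (12) and (13), its expected norm is $\lesssim t^{3/2-\varepsilon}L_0^{1/2+\varepsilon}\lesssim t^{3/4-3\varepsilon}$.

For dyadic $L\ge L_0$, let $a_k=(2ik)^{-1}\mathbf 1_{L<|k|\le2L}$. Then $\|a\|_{\ell^2}\lesssim L^{-1/2}$ and $\|a\|_{\ell^1}\lesssim1$. Carrying out the $r$ integral,
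$$\mathbb X_t\Big(W,\sum_{L<|k|\le2L}W'_k\Big)=\sum_j\varphi_t(j)\sum_ka_kW_{j-k}W'_k-X_t(W)\sum_ka_kW'_k .$$
The last product has expected norm $\lesssim L^{-1/2+\varepsilon}$. By (11), the terms with $|j|\le4L$ contribute $\lesssim L^{-1/2}\log^2(4L)$. By independence and (12), the terms with $|j|>4L$ contribute at most
$$\sum_k|a_k|\;\mathbb E\Big\|\sum_{|j|>4L}\varphi_t(j)W_{j-k}\Big\|\;\mathbb E\|W'_k\|\lesssim L^{-1/2+2\varepsilon}.$$
Taking $\varepsilon=1/36$ and summing over $L$, we obtain
$$\mathbb E\|\mathbb X_t(W,W')\|\lesssim t^{2/3}. \tag{14}$$

**Step 2: the supremum over $N$.** We have $\chi(H/\Lambda)=-\int_0^1\chi'(y)\mathbf 1_{H\le y\Lambda}\,dy$. Also, $W=\sum_n(\Pi_n\xi)^M$ is a series of independent symmetric matrices that converges in $L^2(\Omega)$. Lévy's maximal inequality therefore gives, for any seminorm $|\cdot|_*$ on matrices,
$$\mathbb E\sup_N|(\xi_N)^M|_*\le2\|\chi'\|_{L^1}\,\mathbb E|W|_* .$$
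Apply this once to (13), and successively in $\xi$ and $\xi'$ to (14). For fixed $N$, $(\xi_N)^M\to\xi_N$ strongly and boundedly as $M\to\infty$. Fatou's lemma gives the first assertion, and also
$$\mathbb E\sup_N\|\mathbb X_t(\xi_N,\xi'_N)\|\lesssim t^{2/3}.$$

**Step 3: decoupling.** By Jensen's inequality, the second quantity in the proposition is at most $\mathbb E\sup_N\|\mathbb X_t(\xi_N,\xi_N)-\mathbb X_t(\xi'_N,\xi'_N)\|$. The noises $\zeta^\pm=(\xi\pm\xi')/\sqrt2$ are independent white noises, and this difference equals $\mathbb X_t(\zeta_N^+,\zeta_N^-)+\mathbb X_t(\zeta_N^-,\zeta_N^+)$. Step 2 finishes the proof. ∎

## 4. The renormalized mean

**Proposition 6.** Uniformly in $N$ and $0<t\le1$,
$$\|\mathbb E\mathbb X_t(\xi_N,\xi_N)+iX_t(c_N)\|\lesssim t^{2/3}.$$

*Proof.* Put $\delta=\Lambda^{-1/2}$, $p=-i\nabla$, and
$$\ell(y)=\int_{1/\Lambda}^1e^{-\mu|y|^2}\frac{d\mu}\mu=\log_+\frac\Lambda{\langle y\rangle^2}+O(1).$$
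All errors are uniform in $N$. For operators they are measured in operator norm.

**Step 1: the counterterm.** Let $f(r)=r^{-2}(\chi^2(r)-\chi^2(2r))\mathbf 1_{r>0}$, a smooth function supported in $[\frac14,1]$. Since $H\ge2$,
$$H^{-2}\chi^2(H/\Lambda)=\sum_RR^{-2}f(H/R),$$
where $R$ runs over the numbers $2^{-j}\Lambda\ge1$ with $j\ge0$.

The function $c_N(x)$ is obtained by applying $\nabla_y\cdot\nabla_{y'}$ to the kernel of this operator at $y=y'=x$. By (6),
$$c_N(x)=\sum_R\big(\Psi(x/\sqrt R)+O(R^{-1})\big),\qquad\Psi(y)=\frac1{(2\pi)^2}\int|k|^2f(|y|^2+|k|^2)\,dk .$$
The function $\Psi$ is smooth and compactly supported, and $\Psi(0)=\frac1{4\pi}\int_0^\infty rf(r)\,dr=\frac{\log2}{4\pi}$. Counting the scales $R\ge\langle x\rangle^2$ gives
$$c_N(x)=\frac{\ell(x)}{4\pi}+O(1). \tag{15}$$

**Step 2: a formula for the mean.** Passing to the midpoint and the difference of the two times,
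$$\mathbb E\mathbb X_t(\xi_N,\xi_N)=\int_0^t\theta_\sigma\Big(\int_0^{h(\sigma)}\Gamma_\tau\,d\tau\Big)d\sigma, \tag{16}$$
where $h(\sigma)=2\min(\sigma,t-\sigma)$ and $\Gamma_\tau=\mathbb E[(\theta_{\tau/2}\xi_N)(\theta_{-\tau/2}\xi_N)]$.

Write $\mathsf c=\cos\tau$ and $\mathsf s=\sin\tau$. Then $\theta_{\pm\tau/2}x=\mathsf cx\pm\mathsf sp$. The covariance of $\xi_N$ is the kernel (6) with $f=\chi^2$ and $R=\Lambda$. Write its symbol as $g_\Lambda(x,k)=\int a(\eta,k)e^{i\eta\cdot x}d\eta$, where $a$ is bounded in $\mathcal S(\mathbb R^4)$. Then
$$\Gamma_\tau=\frac1{(2\pi)^2}\iint a(\eta,\delta k)\,e^{i(k+\delta\eta/2)\cdot(\mathsf cx+\mathsf sp)}\,e^{i(-k+\delta\eta/2)\cdot(\mathsf cx-\mathsf sp)}\,dk\,d\eta .$$
By the Weyl relations, the product of exponentials equals
$$e^{-i\mathsf{cs}(|k|^2-\delta^2|\eta|^2/4)}\;e^{i\mathsf c\delta\eta\cdot x/2}\,e^{2i\mathsf sk\cdot p}\,e^{i\mathsf c\delta\eta\cdot x/2}.$$

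For a Schwartz function $b(k)=\int\check b(y)e^{ik\cdot y}dy$, the $k$ integral is the Fourier multiplier
$$m_\tau[b](p):=\frac1{(2\pi)^2}\int b(\delta k)e^{2i\mathsf sk\cdot p-i\mathsf{cs}|k|^2}dk=\frac{e^{i|p|^2\tan\tau}}{4\pi i\,\mathsf{cs}}\int\check b(y)\,e^{i\delta p\cdot y/\mathsf c}\,e^{i\delta^2|y|^2/(4\mathsf{cs})}dy .$$
For $0<\tau\le1$, these two expressions give
$$|m_\tau[b]|\lesssim\min(\Lambda,\tau^{-1}),\qquad m_\tau[b](p)=\frac{e^{i|p|^2\tan\tau}}{4\pi i\,\mathsf{cs}}\,b(\delta p)+O\Big(1+\frac1{\Lambda\tau^2}\Big). \tag{17}$$
The constants are bounded by a Schwartz seminorm of $b$. For $b=a(\eta,\cdot)$ they are therefore integrable in $\eta$.

Substitute $\eta\mapsto\eta/\mathsf c$ in $\Gamma_\tau$. The amplitude becomes $\mathsf c^{-2}e^{i\delta^2|\eta|^2(\tan\tau)/4}a(\eta/\mathsf c,k)$, which equals $a+O(\tau)$ in $\mathcal S(\mathbb R^4)$. By the first bound in (17),
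$$\Gamma_\tau=\int e^{i\delta\eta\cdot x/2}\,m_\tau[a(\eta,\cdot)](p)\,e^{i\delta\eta\cdot x/2}\,d\eta+O(1). \tag{18}$$

**Step 3: integration in $\tau$.** We claim that for $0<h\le1$,
$$\int_0^hm_\tau[b](p)\,d\tau=\frac{b(0)\ell(p)}{4\pi i}+O\big(\log(2/h)\big). \tag{19}$$
By (17), replacing $[0,h]$ by $[1/\Lambda,1]$ costs $O(\log(2/h))$. On the latter interval, the error in (17) has bounded integral. Substitute $\mu=\tan\tau$, so that $d\tau/(\mathsf{cs})=d\mu/\mu$. Restoring the endpoints $1/\Lambda$ and $1$ costs $O(1)$. Finally,
$$\Big|\int_{1/\Lambda}^1\big(e^{i\mu|p|^2}-e^{-\mu|p|^2}\big)\frac{d\mu}\mu\Big|\lesssim1,\qquad|b(\delta p)-b(0)|\,\ell(p)\lesssim\delta\int_{1/\Lambda}^1\mu^{-3/2}d\mu\lesssim1 .$$
This proves (19).

Let $\gamma_\mu=e^{-\mu|p|^2/2}$, and let $g$ denote multiplication by $g_\Lambda(\delta x,0)$. We have $\ell(p)=\int_{1/\Lambda}^1\gamma_\mu^2\,d\mu/\mu$ and $\|[\gamma_\mu,e^{i\delta\eta\cdot x/2}]\|\lesssim\sqrt\mu\,|\eta|$. Hence (18) and (19) give
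$$\int_0^h\Gamma_\tau\,d\tau=\frac1{4\pi i}\int_{1/\Lambda}^1\gamma_\mu g\gamma_\mu\frac{d\mu}\mu+O\big(\log(2/h)\big).$$
Combining this with (15) and (16),
$$\mathbb E\mathbb X_t(\xi_N,\xi_N)+iX_t(c_N)=\frac i{4\pi}\int_{1/\Lambda}^1X_t(T_\mu)\frac{d\mu}\mu+O\big(t\log(2/t)\big), \tag{20}$$
where $T_\mu=e^{-\mu|x|^2}-\gamma_\mu g\gamma_\mu$ is self-adjoint and uniformly bounded.

**Step 4: almost orthogonality.** For $R=2,4,8,\dots$ let $P_R=\mathbf 1_{R\le H<2R}$. We claim that
$$\|X_t(T_\mu)P_R\|\lesssim w(\mu R),\qquad w(r)=\min(r,r^{-1})^{1/4}. \tag{21}$$

Suppose first that $\mu R\le1$. Write
$$T_\mu=(e^{-\mu|x|^2}-1)+(1-\gamma_\mu)+\gamma_\mu(1-g)+\gamma_\mu g(1-\gamma_\mu).$$
By (6), $|1-g|\lesssim\delta\langle x\rangle\le\sqrt\mu\,\langle x\rangle$. Since $\|\langle x\rangle P_R\|+\||p|P_R\|\lesssim\sqrt R$, we get $\|T_\mu P_R\|\lesssim\sqrt{\mu R}$, which implies (21).

For $\mu R\ge1$ we use
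$$\|e^{-\mu|x|^2/2}\Pi_n\|^2+\|\gamma_\mu\Pi_n\|^2\lesssim(\mu(n+1))^{-1/2}. \tag{22}$$
To see this, note that the pointwise bound on $\psi_k$ gives $\int e^{-\mu y^2}\psi_k^2\,dy\lesssim(\mu(k+1))^{-1/2}$. Expand an element of $\operatorname{ran}\Pi_n$ in the basis $\psi_k(x_1)\psi_{n-k}(x_2)$. For the part with $k\ge n/2$, bound the weight by $e^{-\mu x_1^2}$ and use orthogonality in $x_2$. For the other part, exchange the variables. The Fourier transform gives the bound for $\gamma_\mu$.

By Cauchy–Schwarz in time and Parseval's identity on $[0,\pi]$,
$$\|X_t(T_\mu)P_Rf\|^2\le\int_0^\pi\|T_\mu e^{-i\sigma H}P_Rf\|^2d\sigma=\pi\sum_n\|T_\mu\Pi_nP_Rf\|^2 .$$
By (22), this is $\lesssim(\mu R)^{-1/2}\|f\|^2$, which proves (21).

Combining (21), its adjoint, and $\|X_t(T_\mu)\|\lesssim t$, we find
$$\|P_RX_t(T_\mu)P_{R'}\|\lesssim t^{2/3}\,w(\mu R)^{1/6}\,w(\mu R')^{1/6}.$$
Both $\sum_{R'}w(\mu R')^{1/6}$ and $\int_0^\infty w(\mu R)^{1/6}d\mu/\mu$ are uniformly bounded. Schur's test in $R,R'$ therefore bounds the integral in (20) by $Ct^{2/3}$. ∎

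## 5. Proof of Theorem 1

### 5.1. The operator norm bound

We may assume $\frac25<\alpha<\frac12$. For finite $N$ put
$$X_t=X_t(\xi_N),\qquad B_t=\mathbb X_t(\xi_N,\xi_N)+iX_t(c_N).$$
Summing Propositions 5 and 6 over dyadic times shows that
$$K_0=\sup_N\ \sup_{t=2^{-j},\,j\ge0}\big(t^{-\alpha}\|X_t\|+t^{-3/5}\|B_t\|\big)$$
has finite expectation. Fix $\omega$ for which (2) holds and $K_0$ is finite for a sequence of exponents $\alpha\uparrow\frac12$. The rest of the paper is deterministic.

Let $U_t=e^{itH}e^{-itA_N}$ and $F_t=1+iX_t-B_t$. Since $\partial_tU_t=i\theta_t(\xi_N-c_N)U_t$ and the potential is bounded, $\|U_t-F_t\|=O_{N,\omega}(t^2)$. Splitting the time interval in two gives
$$U_{2t}=(\theta_tU_t)U_t,\qquad X_{2t}=X_t+\theta_tX_t,\qquad B_{2t}=B_t+\theta_tB_t+(\theta_tX_t)X_t .$$
Consequently $\|(\theta_tF_t)F_t-F_{2t}\|\le2\|X_t\|\|B_t\|+\|B_t\|^2$. As $U_t$ is unitary,
$$\|U_{2t}-F_{2t}\|\le(1+\|F_t\|)\|U_t-F_t\|+2\|X_t\|\|B_t\|+\|B_t\|^2 .$$
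Thus $r_t=\|U_t-F_t\|/t$ satisfies, for $t=2^{-j}$,
$$r_{2t}\le(1+K_0t^\alpha)\,r_t+2K_0^2\,t^{\alpha-2/5}.$$
Both powers of $t$ are summable over dyadic $t\le1$, and $r_t\to0$ as $t\to0$. Iterating from an arbitrarily small time gives $r_t\le C(K_0,\alpha)$, independently of $N$. This proves (3) for $t=2^{-j}$.

The left side of (3) is subadditive, even and lower semicontinuous in $t$. Binary expansion therefore gives (3) for all $|t|\le1$. The case $N=\infty$ follows from (2).

### 5.2. Strichartz estimates

Let $I=[0,T]$ with $T\le1$. For $\mathcal A=H$ or $\mathcal A=A_N$, $N\le\infty$, write
$$S_{\mathcal A}f(t)=e^{-it\mathcal A}f,\qquad J_{\mathcal A}F(t)=\int_0^te^{-i(t-s)\mathcal A}F(s)\,ds .$$
Let $(q,r)$ be admissible with $q<\infty$, and choose $\alpha\in(1/q,1/2)$. For $t\in[0,T)$ let $t_j$ be the largest multiple of $2^{-j}T$ not exceeding $t$, and set
$$f_j(t)=e^{-i(t-t_j)H}e^{-it_jA_N}f .$$
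Then $f_0=S_Hf$, and $f_j\to S_{A_N}f$ in $L^\infty(I;L^2)$.

On each of the $2^{j+1}$ dyadic subintervals of $I$, the difference $f_{j+1}-f_j$ solves $i\partial_tz=Hz$. By (3), its $L^2$ norm is at most $K(2^{-j}T)^\alpha\|f\|$. The Strichartz estimate for $H$ gives
$$\|f_{j+1}-f_j\|_{L^q(I;L^r)}\lesssim2^{j/q}K(2^{-j}T)^\alpha\|f\| .$$
Summing in $j$,
$$\|S_{A_N}-S_H\|_{L^2\to L^q(I;L^r)}\lesssim KT^\alpha. \tag{23}$$
Negative times are identical. This proves Theorem 1. ∎

By duality and the Christ–Kiselev lemma [CK], $J_{A_N}$ maps $L^1L^2+L^{4/3}L^{4/3}$ boundedly into $C(I;L^2)$ and into every admissible $L^qL^r$, uniformly in $N$.

By (23), the operator $S_{A_N}S_{A_N}^*-S_HS_H^*$ has norm $\lesssim_\omega T^{2/5}$ from $L^{4/3}_{t,x}$ to $L^4_{t,x}$. Since $\frac43<4$, the Christ–Kiselev lemma gives the same bound for its restriction to $s<t$. Hence, uniformly in $N\le\infty$,
$$\|S_{A_N}-S_H\|_{L^2\to L^4_{t,x}}+\|J_{A_N}-J_H\|_{L^{4/3}_{t,x}\to L^4_{t,x}}\lesssim_\omega T^{2/5}. \tag{24}$$

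## 6. Proof of Theorem 2

Write $\|u\|_I=\|u\|_{L^4(I\times\mathbb R^2)}$ and $\mathcal N(u)=i\lambda|u|^2u$. Constants may now depend on $\omega$ and $\lambda$, but not on $N$. We treat positive times; negative times are identical. Hölder's inequality gives
$$\|\mathcal N(u)-\mathcal N(z)\|_{L^{4/3}(I\times\mathbb R^2)}\lesssim(\|u\|_I^2+\|z\|_I^2)\,\|u-z\|_I. \tag{25}$$

With the estimates of §5.2, the usual contraction in $L^4_{t,x}$ [Ca, §4.7] gives a unique maximal solution for each $u_0\in L^2$. It is continuous in $L^2$, and it extends past any finite time up to which its $L^4_{t,x}$ norm is finite.

If $u=S_{\mathcal A}u_0+J_{\mathcal A}F$ with $F\in L^1L^2$, then
$$\|u(t)\|^2=\|u_0\|^2+2\operatorname{Re}\int_0^t\langle F,u\rangle\,ds .$$
This extends by density to $F\in L^{4/3}_{t,x}$. Taking $F=\mathcal N(u)$ proves conservation of mass.

**Lemma 7 (stability).** For every $R$ there are $\varepsilon_R>0$ and $C_R$ with the following property. Let $I=[0,T]$ with $T\le1$, and let $\mathcal A$ be $H$ or any $A_N$. Suppose
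$$\|z\|_I\le R,\qquad\varepsilon:=\|z-S_{\mathcal A}u_0-J_{\mathcal A}\mathcal N(z)\|_I\le\varepsilon_R .$$
Then the solution of $u=S_{\mathcal A}u_0+J_{\mathcal A}\mathcal N(u)$ exists on $I$, and $\|u-z\|_I\le C_R\varepsilon\le1$.

*Proof.* For $\eta\in(0,1)$, divide $I$ into at most $1+(R/\eta)^4$ intervals $[t_j,t_{j+1}]$ on which the $L^4$ norm of $z$ is at most $\eta$. Put $y(t)=\|u-z\|_{[0,t]}$. As long as $u$ exists and $y(t)\le\eta$, (25) gives
$$y(t)\le\varepsilon+C(1+R^2)\,y(t_j)+C\eta^2y(t),\qquad t\in[t_j,t_{j+1}].$$
Fix $\eta$ with $C\eta^2\le\frac12$. Induction on $j$ gives $y(t)\le C_R\varepsilon$. If $C_R\varepsilon_R<\eta$, continuity of $y$ and the continuation criterion finish the proof. ∎

**Proof of (a).** Let $z$ be the noiseless solution (8) with data $u_0$. By Dodson's theorems, $\|z\|_{[0,1/2]}\le R=R(m)$. Since $z=S_Hu_0+J_H\mathcal N(z)$, (24) gives, for $T\le\frac12$,
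$$\|z-S_{A_N}u_0-J_{A_N}\mathcal N(z)\|_{[0,T]}\lesssim T^{2/5}(\sqrt m+R^3).$$
Choose $T=T(\omega,\lambda,m)$ so that this is at most $\varepsilon_R$. By Lemma 7, $u$ exists on $[0,T]$ and $\|u\|_{[0,T]}\le R+1$. The equation is autonomous and conserves mass, so the argument can be repeated with the same $T$. This proves (a).

**Proof of (b).** Let $z$ be a second solution of (1) with mass at most $m$. By (a), $\|z\|_{[0,1]}\le C(m)$, and its error in Lemma 7 is $\lesssim\|z(0)-u_0\|$. This gives the Lipschitz bound in $L^4([0,1]\times\mathbb R^2)$ for nearby data. The ball is convex, so the bound holds for all data in it. The other admissible norms follow from (25) and §5.2. Iteration gives longer intervals.

**Proof of (c).** For $f\in L^2$ and $F\in L^1L^2$, (2) implies $S_{A_N}f\to S_Af$ and $J_{A_N}F\to J_AF$ in $C([0,1];L^2)$. These sequences are bounded in $L^3L^6$, so by interpolation they also converge in $L^4_{t,x}$. By density and the uniform bounds, both convergences extend to $F\in L^{4/3}_{t,x}$.

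Apply Lemma 7 with $\mathcal A=A_N$, data $u_0^N$, and $z$ the renormalized solution. The error tends to zero, so the solutions converge in $L^4([0,1]\times\mathbb R^2)$. Duhamel's formula and (25) give convergence in $C([0,1];L^2)$. Iteration proves (c).

**Proof of (d).** We work on a fixed compact time interval, and constants may depend on it and on $m$. On any unit interval, the fundamental theorem of calculus gives
$$\|z\|_{L^\infty L^6}^3\lesssim\|z\|_{L^3L^6}^2\big(\|z\|_{L^3L^6}+\|\partial_tz\|_{L^3L^6}\big). \tag{26}$$
Applied to $z=S_Af$, this yields $\|f\|_6^3\lesssim\|f\|^2\|f\|_{\mathcal D^2}$. A dyadic spectral decomposition then shows that $\mathcal D^1\subset L^6\cap L^2$, so the energy is continuous on $\mathcal D^1$.

*The case $s=2$.* Let $u_0\in\mathcal D^2$ and $z=S_Au_0$. Then $\|\mathcal N(z)\|_{L^1([0,h];L^2)}\lesssim h\|u_0\|_{\mathcal D^2}$. For small $h$, Lemma 7 gives $\|u-z\|_{[0,h]}\lesssim h\|u_0\|_{\mathcal D^2}$. By Duhamel's formula and (25),
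$$\|u(h)-u_0\|\lesssim h\|u_0\|_{\mathcal D^2}.$$
Since $u(\cdot+h)$ is also a solution, (b) gives
$$\|u(\cdot+h)-u\|_{L^\infty L^2\cap L^3L^6}\lesssim h\|u_0\|_{\mathcal D^2}.$$
Thus $\|\partial_tu\|_{L^\infty L^2\cap L^3L^6}\lesssim\|u_0\|_{\mathcal D^2}$, and (26) gives $\|\mathcal N(u)\|_{L^\infty L^2}\lesssim\|u_0\|_{\mathcal D^2}$. Duhamel's formula on $[t,t+h]$ now shows that $\|(e^{-ihA}-1)u(t)\|\lesssim h\|u_0\|_{\mathcal D^2}$. Letting $h\to0$,
$$\sup_t\|u(t)\|_{\mathcal D^2}\lesssim\|u_0\|_{\mathcal D^2}. \tag{27}$$
These bounds make the energy a Lipschitz function of time. Its derivative is almost everywhere
$$\operatorname{Re}\langle Au-\lambda|u|^2u,\partial_tu\rangle=\operatorname{Re}\langle i\partial_tu,\partial_tu\rangle=0 .$$

*The case $0<s<2$.* We use Tartar's nonlinear interpolation argument. Let $E_j=\mathbf 1_{|A|\le4^j}$, and let $u^{(j)}$ be the solution with data $E_ju_0$. Comparing $u$ with $u^{(j)}$, (b) and (27) give
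$$\sup_t\|(1-E_j)u(t)\|\lesssim\beta_j:=\|(1-E_j)u_0\|+4^{-j}\|E_ju_0\|_{\mathcal D^2}.$$
By the spectral theorem,
$$\sum_{j\ge0}4^{js}\beta_j^2\lesssim\|u_0\|_{\mathcal D^s}^2,\qquad\|f\|_{\mathcal D^s}^2\simeq\|f\|^2+\sum_{j\ge0}4^{js}\|(1-E_j)f\|^2 .$$
So $u(t)$ has uniformly small spectral tails in $\mathcal D^s$. Being continuous in $L^2$, it is continuous in $\mathcal D^s$.

The numbers $\beta_j$ do not increase when $u_0$ is replaced by $E_ku_0$. Hence $u^{(k)}\to u$ in $C_t\mathcal D^s$. Taking $s=1$ gives conservation of energy for $u_0\in\mathcal D^1$.

**Proof of (e).** Suppose the supremum is $R<\infty$. Apply Lemma 7 with $\mathcal A=H$, taking a renormalized solution as the approximate solution. By (24), there is $T'\in(0,\frac12]$ such that every noiseless solution of mass less than $m_*$ satisfies $\|z\|_{[0,T']}\le R+1$. Approximating the data and using Lemma 7 again, every noiseless solution of mass $m_*$ satisfies $\|z\|_{[0,T']}\le R+2$.

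Now take $w(s,x)=\lambda^{-1/2}e^{i\mu^2s}\mu Q(\mu x)$ in (8). This solution has mass $m_*$, and
$$\|z\|_{[0,T']}^4=\tfrac12\lambda^{-2}\mu^2\|Q\|_4^4\tan2T'\to\infty\qquad(\mu\to\infty).$$
This is a contradiction. ∎
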